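# A First-Moment Proof of the Uniform Rate for $\ell_1$-Penalized Quantile Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the theorem of Belloni and Chernozhukov that $\ell_1$-penalized quantile regression ($\ell_1$-QR) converges at the rate $\sqrt{s\log(p\vee n)/n}$, uniformly over a compact set of quantile indices, and we give it a short, self-contained proof. First, we subtract a weighted $\ell_1$-norm from the empirical process. The expected supremum then becomes polynomially small, so Markov's inequality alone yields the high-probability bound. Second, we obtain uniformity in the quantile index from the monotonicity of conditional quantiles. The proof uses no concentration inequality for suprema, no chaining, and no symmetrization of probabilities. It recovers the full non-asymptotic theorem with explicit constants and a smaller failure probability, and it does not need the coefficients to be Lipschitz in the quantile index.

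## 1. Introduction

Quantile regression [8] describes how covariates affect the entire conditional distribution of a response. Suppose that there are $n$ observations and $p$ covariates, of which at most $s$ enter any one conditional quantile. The main theorem of Belloni and Chernozhukov [3, Theorem 2] shows that $\ell_1$-QR, with a data-driven penalty level, attains the rate $\sqrt{s\log(p\vee n)/n}$ simultaneously over a continuum of quantile indices. The theorem allows unbounded, heavy-tailed covariates, and it imposes a restricted eigenvalue condition only in the population.

The hard step is the control of an empirical process indexed by both a coefficient vector and a quantile index. Following van de Geer [12], the proof in [3] relies on contraction. It combines symmetrization of probabilities, conditioning on an event that controls the column norms of the design, the exponential-moment form of the Ledoux–Talagrand inequality [9, Theorem 4.12], and a net adapted to the Lipschitz constant of the coefficients. A separate chaining argument with VC entropy bounds controls the penalty level.

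Later work has taken the result in several directions. Kato [6] treats group penalties at one quantile index, using symmetrization, contraction and a concentration inequality for Rademacher processes. Wang [13] gives an argument based on nets of sparse vectors, for the median and a fixed design with bounded sparse eigenvalues. Alquier, Cottet and Lecué [1] treat general Lipschitz losses in bounded or sub-Gaussian settings. Results that are uniform in the quantile index appear in [2], which builds on [3], and in [14], which retains Lipschitz coefficients.

Our contribution is a simpler proof of the theorem of [3] at its full strength, based on two observations. First, after a suitable offset is subtracted from the process, one expectation bound does all the probabilistic work. Symmetrization and contraction are then needed only in their first-moment forms, which take a few lines each and are proved below. The random column norms cancel against the offset, so the empirical process argument needs no truncation or conditioning event. Second, the dependence of the process on the quantile index is dominated by a single monotone real function. The net is therefore just an equal subdivision of an interval. We do not revisit the sparsity and post-selection results of [3].

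Several ingredients are due to others. The deterministic reduction (Lemmas 1 and 2 and the convexity step in Theorem 2) is a condensed version of the one in [3], whose cone argument follows Bickel, Ritov and Tsybakov [4]. Offset symmetrization is taken from Liang, Rakhlin and Sridharan [10], who use a quadratic offset for the square loss. The contraction inequality with an additive term, together with its proof, is that of Meir and Zhang [11]. Bounding the expected overshoot of a threshold is familiar from soft thresholding [5]. Subdividing the range of a monotone function is the classical Glivenko–Cantelli device, and the supplement of [3] uses monotonicity of quantiles to bound a VC index. What appears to be new is the combination in Lemma 3.

### 1.1. Notation

We write $\mathbb E_n[f_i]=n^{-1}\sum_{i=1}^n f_i$, and $\mathrm E$ for expectation. The Euclidean norm is $\|\cdot\|$, the $\ell_1$-norm is $\|\cdot\|_1$, and $\|\cdot\|_0$ counts non-zero entries. We put $\hat\sigma_j^2=\mathbb E_n[x_{ij}^2]$ and $\|\delta\|_{1,n}=\sum_j\hat\sigma_j|\delta_j|$. The vector $\delta_T$ agrees with $\delta$ on $T$ and vanishes elsewhere. Also, $a\vee b=\max\{a,b\}$ and $a_+=a\vee 0$.

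The variables $\varepsilon_1,\dots,\varepsilon_n$ are independent uniform signs, independent of everything else, and $\mathrm E_\varepsilon$ averages over them. Since $\cosh z\le e^{z^2/2}$, for all real $w_1,\dots,w_n$,
$$
\mathrm E_\varepsilon\exp\Big(\sum_i\varepsilon_iw_i\Big)\le\exp\Big(\tfrac12\sum_iw_i^2\Big).\tag{1.1}
$$

## 2. The Estimator, the Penalty Level, and the Conditions

This section recalls the framework of [3], omitting the assumptions that we do not use.

### 2.1. Basic Setting

Let $F(\cdot|x)$ be the conditional distribution function of a response $y$ given covariates $x\in\mathbb R^p$. For a compact set $\mathcal U\subset(0,1)$, the model is
$$
F^{-1}(u|x)=x'\beta(u),\qquad u\in\mathcal U.\tag{2.1}
$$
In particular, $u\mapsto x'\beta(u)$ is non-decreasing. Let $T_u$ be the support of $\beta(u)$, and set
$$
W_{\mathcal U}=\max_{u\in\mathcal U}\frac1{\sqrt{u(1-u)}}\ \ge 2 .
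$$

### 2.2. The Penalized Estimator

Let $\rho_u(z)=(u-1\{z\le0\})z$. For a penalty level $\lambda>0$, the estimator $\hat\beta(u)$ minimizes
$$
\mathbb E_n[\rho_u(y_i-x_i'\beta)]+\frac{\lambda\sqrt{u(1-u)}}{n}\|\beta\|_{1,n}.\tag{2.2}
$$
Splitting the coefficients and residuals into positive and negative parts turns (2.2) into a linear program with $n$ equality constraints. As in [3], $\hat\beta(u)$ is any optimal basic solution, so $\|\hat\beta(u)\|_0\le n$.

We work with the increments of the loss. Knight's identity [7], which follows by integrating the derivative of $\rho_u$, gives
$$
\begin{aligned}
g_i(u,\delta)&:=\rho_u\big(y_i-x_i'(\beta(u)+\delta)\big)-\rho_u\big(y_i-x_i'\beta(u)\big)\\
&=\int_0^{x_i'\delta}\big(1\{y_i\le x_i'\beta(u)+z\}-u\big)\,dz .
\end{aligned}\tag{2.3}
$$
The integrand is non-decreasing in $z$ and at most one in absolute value.

### 2.3. The choice of the penalty level $\lambda$

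Put $u_i=F(y_i|x_i)$. Under condition D.1 below, the $u_i$ are i.i.d. uniform on $(0,1)$ and independent of $X=(x_1,\dots,x_n)$. Moreover, $1\{y_i\le x_i'\beta(u)\}=1\{u_i\le u\}$ for all $u\in\mathcal U$. Define, with the convention $0/0=0$,
$$
\Lambda=n\sup_{u\in\mathcal U}\max_{j\le p}\frac{\big|\mathbb E_n[x_{ij}(u-1\{u_i\le u\})]\big|}{\hat\sigma_j\sqrt{u(1-u)}} .
$$
For $\alpha\in(0,1)$, let $\Lambda(1-\alpha|X)$ be the $(1-\alpha)$-quantile of $\Lambda$ given $X$. The smallest admissible penalty level is
$$
\lambda_0=\frac{c_0+3}{c_0-3}\,\Lambda(1-\alpha|X),
$$
where $c_0\ge9$ is the constant in condition D.4.

### 2.4. General Regularity Conditions

**D.1. Sampling and Smoothness.** *The pairs $(y_i,x_i)$ are i.i.d. and satisfy (2.1), and $n,p\ge3$. The conditional density $f(y|x)$ is bounded and continuously differentiable in $y$, with $|\partial_yf(y|x)|\le\bar f'$. For all $u\in\mathcal U$ and all $x$ in the support, $f(x'\beta(u)|x)\ge\underline f>0$.*

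**D.2. Sparsity.** *For every $u\in\mathcal U$, $|T_u|\le s$.*

**D.3. Well-behaved Covariates.** *For every $j$, $\mathrm E[x_{ij}^2]=1$. With probability at least $1-\gamma$, $\max_j|\hat\sigma_j-1|\le1/2$.*

For the last condition, define the cone
$$
A_u=\{\delta\in\mathbb R^p:\ \|\delta_{T_u^c}\|_1\le c_0\|\delta_{T_u}\|_1,\ \|\delta_{T_u^c}\|_0\le n\}.
$$
Let $\overline T_u(\delta,m)$ index the $m$ largest entries of $\delta$, in absolute value, outside $T_u$.

**D.4. Restricted Identifiability and Nonlinearity.** *For some $c_0\ge9$ and some integer $m\ge0$, with infima taken over $u\in\mathcal U$ and $\delta\in A_u\setminus\{0\}$,*
$$
\kappa_m^2:=\inf\frac{\mathrm E[(x_i'\delta)^2]}{\|\delta_{T_u\cup\overline T_u(\delta,m)}\|^2}>0,
\qquad
q:=\frac38\,\frac{\underline f^{3/2}}{\bar f'}\inf\frac{\mathrm E[(x_i'\delta)^2]^{3/2}}{\mathrm E[|x_i'\delta|^3]}>0 .
$$

The quantity $\kappa_0\ge\kappa_m$ is defined by the same formula with $m=0$. Errors will be measured in the seminorm
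$$
\|\delta\|_u:=\|J_u^{1/2}\delta\|,\qquad J_u=\mathrm E[f(x_i'\beta(u)|x_i)\,x_ix_i'] .
$$

**Comment 2.1.** The conditions of [3] imply D.1–D.4. They further require $u\mapsto\beta(u)$ to be $L$-Lipschitz with $\log L\le C_L\log(p\vee n)$, and they require $\log(\underline f\kappa_0^2)\le C_f\log(p\vee n)$. Neither requirement is needed here.

## 3. Main Results and Main Proofs

We first bound the penalty level and then derive the rate of convergence. The proof of Theorem 1 is in Appendix A, and the lemmas are proved in Appendix B.

### 3.1. Bounds on $\Lambda(1-\alpha|X)$

The following is Theorem 1 of [3] with the explicit constant $C_\Lambda=5$. Its only role is to show that the range of penalty levels in Theorem 2 is non-empty for large enough $C$. The proof of Theorem 2 does not use it.

**Theorem 1 (Bounds on $\Lambda(1-\alpha|X)$).** *Under D.1, for every $k>0$,*
$$
P\big(\Lambda\ge5kW_{\mathcal U}\sqrt{n\log p}\ \big|\,X\big)\le p^{1-k^2}.
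$$
*Consequently, $\Lambda(1-\alpha|X)\le5W_{\mathcal U}\sqrt{n\log(p/\alpha)}$.*

### 3.2. Rates of Convergence

We use three preliminary results. For $A\ge1$, put
$$
a_n=A\sqrt{\frac{\log(p\vee n)}n},\qquad \Gamma=\frac{(1+c_0)\sqrt s}{\underline f^{1/2}\kappa_0}.
$$
Let $\Omega$ be the event on which $\Lambda\le\Lambda(1-\alpha|X)$ and $\max_j|\hat\sigma_j-1|\le1/2$. By D.3, $P(\Omega)\ge1-\alpha-\gamma$. The first result records what optimality says about the segment from $\beta(u)$ to $\hat\beta(u)$.

**Lemma 1 (Restricted Set).** *Assume D.1. On $\Omega$, for all $\lambda\ge\lambda_0$, $u\in\mathcal U$ and $\tau\in[0,1]$, the vector $\delta=\tau(\hat\beta(u)-\beta(u))$ belongs to $A_u$ and satisfies*
$$
\mathbb E_n[g_i(u,\delta)]\le\frac{3\lambda}{4n}\|\delta\|_1 .
$$

The second result collects the population consequences of D.4.

**Lemma 2 (Identifiability).** *Under D.1–D.4, for $u\in\mathcal U$ and $\delta\in A_u$,*
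$$
\mathrm E[(x_i'\delta)^2]^{1/2}\le\frac{\|\delta\|_u}{\underline f^{1/2}},\qquad
\|\delta\|_1\le\Gamma\|\delta\|_u,\qquad
\|\delta\|\le\frac{1+c_0\sqrt{s/m}}{\underline f^{1/2}\kappa_m}\|\delta\|_u ,\tag{3.1}
$$
*where the last bound is for $m\ge1$. If also $\|\delta\|_u\le4q$, then $\mathrm E[g_i(u,\delta)]\ge\|\delta\|_u^2/4$.*

The third result is the core of the paper. It requires neither sparsity nor smoothness, and it uses only second moments of the covariates.

**Lemma 3 (Control of Empirical Error).** *Let the data be i.i.d. and satisfy (2.1), with $n,p\ge3$ and $\mathrm E[x_{ij}^2]=1$ for all $j$. For any $R>0$ and $A\ge1$, with probability at least $1-(p\vee n)^{-A^2}$,*
$$
\sup_{u\in\mathcal U,\ \|\delta\|_1\le R}\big\{\mathrm E[g_i(u,\delta)]-\mathbb E_n[g_i(u,\delta)]\big\}\le2\Big(4+\max_j\hat\sigma_j^2\Big)Ra_n .
$$

Markov's inequality applied directly to this supremum would give nothing like the stated probability, which is why the usual proofs pass to exponential moments or concentration. We instead subtract an offset of order $a_n\sum_j(\hat\sigma_j^2+1)|\delta_j|$. After contraction, only the amounts by which $p$ Rademacher averages overshoot their thresholds remain. These have a very small expectation, whatever the design.

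We can now state and prove the main result.

**Theorem 2 (Uniform Bounds on Estimation Error of $\ell_1$-QR).** *Assume D.1–D.4. Let $C>5$ and $A\ge1$ satisfy the growth condition*
$$
2C(1+c_0)W_{\mathcal U}A\sqrt{s\log(p\vee n)}<q\,\underline f^{1/2}\kappa_0\sqrt n ,\tag{3.2}
$$
*and put*
$$
t=8C\,\frac{(1+c_0)W_{\mathcal U}A}{\underline f^{1/2}\kappa_0}\sqrt{\frac{s\log(p\vee n)}n}.
$$
*Then, with probability at least $1-\alpha-\gamma-(p\vee n)^{-A^2}$, the following bounds hold simultaneously for all $u\in\mathcal U$ and all penalty levels with $\lambda_0\le\lambda\le CW_{\mathcal U}\sqrt{n\log(p\vee n)}$:*
$$
\begin{aligned}
\|J_u^{1/2}(\hat\beta(u)-\beta(u))\|&\le t,\\
\sqrt{\mathrm E_x\big[\{x'(\hat\beta(u)-\beta(u))\}^2\big]}&\le t/\underline f^{1/2},\\
\|\hat\beta(u)-\beta(u)\|&\le\frac{1+c_0\sqrt{s/m}}{\kappa_m}\cdot\frac t{\underline f^{1/2}} .
\end{aligned}
$$
*Here $\mathrm E_x$ averages over a new draw of $x$, and the last bound is vacuous when $m=0$.*

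The three bounds and the growth condition are exactly those of [3, Theorem 2]. That theorem asserts them with probability $1-\alpha-4\gamma-3p^{-A^2}$, for $\lambda_0\le\lambda\le CW_{\mathcal U}\sqrt{n\log p}$, provided that
$$
C>2C_\Lambda\sqrt{1+\log(1/\alpha)/\log p}\ \vee\ C_E\sqrt{1\vee[C_L+C_f+1/2]}
$$
for universal constants $C_\Lambda$ and $C_E$. It therefore follows from the present statement, with $C_\Lambda=C_E=5$ or any larger values. For such $C$, Theorem 1 shows that the admissible range contains the choice $2\Lambda(1-\alpha|X)\ge\lambda_0$ recommended in [3].

**Proof of Theorem 2.** Note that $t=8CW_{\mathcal U}\Gamma a_n$, and that (3.2) says $t<4q$. Set $R=\Gamma t$. We work on the intersection of $\Omega$ with the event of Lemma 3, which has the required probability.

Suppose that $\|\hat\beta(u)-\beta(u)\|_u>t$ for some $u$ and some admissible $\lambda$. Choose $\tau\in(0,1)$ so that $\delta=\tau(\hat\beta(u)-\beta(u))$ has $\|\delta\|_u=t$. By Lemmas 1 and 2, $\delta\in A_u$ and $\|\delta\|_1\le R$. We also have $\hat\sigma_j^2\le9/4$ and $\lambda/n\le CW_{\mathcal U}a_n$. Applying Lemmas 2, 3 and 1 in turn,
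$$
2CW_{\mathcal U}Ra_n=\frac{t^2}4
\le\mathrm E[g_i(u,\delta)]
\le\mathbb E_n[g_i(u,\delta)]+\frac{25}2Ra_n
\le\Big(\frac34CW_{\mathcal U}+\frac{25}2\Big)Ra_n .
$$
Hence $CW_{\mathcal U}\le10$, which contradicts $C>5$ and $W_{\mathcal U}\ge2$. This proves the first bound. The other two follow from (3.1), since $\hat\beta(u)-\beta(u)\in A_u$. ∎

## Appendix A: Proof of Theorem 1

Condition on $X$, and fix one of the $2p$ vectors $w_i=\pm x_{ij}/\hat\sigma_j$, so that $\sum_iw_i^2\le n$. Let
$$
M=\sup_u\sum_iw_i(1\{u_i\le u\}-u),
$$
and let $(\tilde u_i)$ be an independent copy of $(u_i)$. For $\theta>0$, we apply Jensen's inequality, swap $u_i$ and $\tilde u_i$ at random, and use $e^{a+b}\le(e^{2a}+e^{2b})/2$. This gives
$$
\begin{aligned}
\mathrm Ee^{\theta M}
&\le\mathrm E\exp\Big(\theta\sup_u\sum_i\varepsilon_iw_i\big(1\{u_i\le u\}-1\{\tilde u_i\le u\}\big)\Big)\\
&\le\mathrm E\exp\Big(2\theta\sup_u\sum_i\varepsilon_iw_i1\{u_i\le u\}\Big).
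\end{aligned}
$$
Given the $u_i$, the last supremum is at most $\max_{0\le l\le n}S_l$, where $S_l$ sums the first $l$ terms $\varepsilon_iw_i$ in increasing order of $u_i$.

Doob's inequality states that $\mathrm E\max_{l\le n}Y_l^2\le4\mathrm EY_n^2$ for a non-negative submartingale $(Y_l)$. Taking $Y_l=e^{\theta S_l}$ and using (1.1), we get $\mathrm Ee^{\theta M}\le4e^{2\theta^2n}$. Markov's inequality with $\theta=z/(4n)$ and a union bound yield
$$
P(\Lambda\ge W_{\mathcal U}z\,|X)\le8p\,e^{-z^2/(8n)},\qquad z>0.
$$
For $z=5k\sqrt{n\log p}$ with $k\ge1$, the right side is $8p^{1-25k^2/8}\le p^{1-k^2}$, because $8\le p^2$. For $k<1$ the claim is trivial. The quantile bound is the case $k^2=\log(p/\alpha)/\log p$. ∎

## Appendix B: Proofs of Lemmas 1–3 (used in Theorem 2)

**Proof of Lemma 1 (Restricted Set).** Write $T=T_u$ and $\mu=\lambda\sqrt{u(1-u)}/n$, so that $0<\mu\le\lambda/(2n)$. The objective (2.2) is convex and minimized at $\hat\beta(u)$, so it is no larger at $\beta(u)+\delta$ than at $\beta(u)$. By the triangle inequality,
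$$
\mathbb E_n[g_i(u,\delta)]\le\mu\big(\|\delta_T\|_{1,n}-\|\delta_{T^c}\|_{1,n}\big).\tag{B.1}
$$
Since $\hat\sigma_j\le3/2$, this gives the stated inequality.

The integrand in (2.3) is non-decreasing, so $g_i(u,\delta)\ge(1\{u_i\le u\}-u)\,x_i'\delta$. On $\Omega$ it follows that
$$
\mathbb E_n[g_i(u,\delta)]\ge-\frac{\Lambda\sqrt{u(1-u)}}n\|\delta\|_{1,n}\ge-\mu\,\frac{c_0-3}{c_0+3}\|\delta\|_{1,n}.
$$
Comparing with (B.1) gives $\|\delta_{T^c}\|_{1,n}\le(c_0/3)\|\delta_T\|_{1,n}$. As $1/2\le\hat\sigma_j\le3/2$, we obtain $\|\delta_{T^c}\|_1\le c_0\|\delta_T\|_1$. Finally, $\|\delta_{T^c}\|_0\le\|\hat\beta(u)\|_0\le n$. ∎

**Proof of Lemma 2 (Identifiability).** The first bound in (3.1) holds because $f(x'\beta(u)|x)\ge\underline f$. The second follows from the first and from
$$
\|\delta\|_1\le(1+c_0)\sqrt s\,\|\delta_{T_u}\|\le(1+c_0)\sqrt s\;\mathrm E[(x_i'\delta)^2]^{1/2}/\kappa_0 .
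$$
For the third, let $S=T_u\cup\overline T_u(\delta,m)$. Every entry of $\delta$ outside $S$ is at most $\|\delta_{T_u^c}\|_1/m$ in absolute value, so
$$
\|\delta_{S^c}\|^2\le\|\delta_{T_u^c}\|_1^2/m\le c_0^2(s/m)\|\delta_S\|^2 .
$$
Now use $\|\delta_S\|\le\mathrm E[(x_i'\delta)^2]^{1/2}/\kappa_m$ and the first bound.

Given $x_i$, the integrand in (2.3) has mean $F(x_i'\beta(u)+z|x_i)-u$. By Taylor's theorem, this differs from $zf(x_i'\beta(u)|x_i)$ by at most $\bar f'z^2/2$. Integrating, and using the definition of $q$ with the first bound in (3.1),
$$
\mathrm E[g_i(u,\delta)]\ge\frac{\|\delta\|_u^2}2-\frac{\bar f'}6\mathrm E[|x_i'\delta|^3]\ge\frac{\|\delta\|_u^2}2-\frac{\|\delta\|_u^3}{16q}.
$$
This is at least $\|\delta\|_u^2/4$ when $\|\delta\|_u\le4q$. ∎

The proof of Lemma 3 uses the following form of contraction, due to Meir and Zhang [11].

**Lemma 4 (Contraction).** *Let $b,\phi_i,\ell_i$ be bounded real functions on a set $D$, with $|\phi_i(\delta)-\phi_i(\tilde\delta)|\le|\ell_i(\delta)-\ell_i(\tilde\delta)|$ for all $i$ and all $\delta,\tilde\delta\in D$. Then*
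$$
\mathrm E_\varepsilon\sup_D\Big\{b+\sum_i\varepsilon_i\phi_i\Big\}\le\mathrm E_\varepsilon\sup_D\Big\{b+\sum_i\varepsilon_i\ell_i\Big\}.
$$

**Proof.** We replace one $\phi_i$ at a time, conditioning on the other signs and absorbing their terms into $b$. By symmetry in $(\delta,\tilde\delta)$,
$$
\sup_D(b+\phi_i)+\sup_D(b-\phi_i)=\sup_{\delta,\tilde\delta}\big\{b(\delta)+b(\tilde\delta)+|\phi_i(\delta)-\phi_i(\tilde\delta)|\big\}.
$$
The right side does not decrease when $\phi_i$ is replaced by $\ell_i$. ∎

**Proof of Lemma 3 (Control of Empirical Error).** Throughout, $u$ ranges over $\mathcal U$ and $\delta$ over $\{\|\delta\|_1\le R\}$. Put $\eta=2a_n$, so that $n\eta^2\ge4$, and define
$$
\pi_i(\delta)=\eta\sum_{j=1}^p(x_{ij}^2+1)|\delta_j|,
\qquad
Z=\sup_{u,\delta}\big\{\mathrm E[g_i-\pi_i]-\mathbb E_n[g_i+\pi_i]\big\}.
$$
Taking $\delta=0$ shows that $Z\ge0$. All suprema below are integrable, because $|g_i|\le R\|x_i\|$ and $\pi_i\le\eta R(\|x_i\|^2+1)$. They are measurable, because the functions involved are continuous in the finite-dimensional parameter $(u,\beta(u),\delta)$.

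*Step 1. (Symmetrization)* Let $\tilde g_i,\tilde\pi_i$ be computed from an independent copy of the sample. Swapping the $i$th observations of the two samples changes the sign of $\tilde g_i-g_i$ and leaves $\tilde\pi_i+\pi_i$ unchanged. By Jensen's inequality, therefore,
$$
\mathrm EZ\le\mathrm E\sup_{u,\delta}\mathbb E_n\big[\varepsilon_i(\tilde g_i-g_i)-\tilde\pi_i-\pi_i\big]\le2\,\mathrm E\sup_uV(u),\tag{B.2}
$$
where
$$
V(u)=\sup_\delta\mathbb E_n[\varepsilon_ig_i(u,\delta)-\pi_i(\delta)]\ge0 .
$$
In the next two steps the data are held fixed.

*Step 2. (One quantile index)* By (2.3), $g_i(u,\delta)$ is a 1-Lipschitz function of $x_i'\delta$. Let $\xi_j=\mathbb E_n[\varepsilon_ix_{ij}]$. Lemma 4 gives
$$
\mathrm E_\varepsilon V(u)
\le\mathrm E_\varepsilon\sup_\delta\sum_j\big\{\xi_j\delta_j-\eta(\hat\sigma_j^2+1)|\delta_j|\big\}
\le R\sum_j\mathrm E_\varepsilon\big(|\xi_j|-\eta\hat\sigma_j^2-\eta\big)_+ .
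$$
With $\theta=2n\eta$, inequality (1.1) yields $\mathrm E_\varepsilon e^{\theta|\xi_j|}\le2e^{\theta\eta\hat\sigma_j^2}$. Since $z_+\le e^{\theta z}/\theta$, the column norms cancel, and
$$
\mathrm E_\varepsilon V(u)\le\frac{Rp}{n\eta}\,e^{-2n\eta^2}.\tag{B.3}
$$

*Step 3. (All quantile indices)* Define
$$
H(u)=\mathbb E_n\Big[\int_{-R\|x_i\|}^{R\|x_i\|}\big(1\{y_i\le x_i'\beta(u)+z\}+u\big)\,dz\Big]\ \in\ \big[0,\,4R\,\mathbb E_n\|x_i\|\big].
$$
By (2.1), both terms of the integrand are non-decreasing in $u$. Since $|x_i'\delta|\le R\|x_i\|$, identity (2.3) gives $\mathbb E_n|g_i(u,\delta)-g_i(v,\delta)|\le|H(u)-H(v)|$ for every $\delta$. Hence, for every choice of signs,
$$
|V(u)-V(v)|\le|H(u)-H(v)| .
$$
Cut $[0,4R\,\mathbb E_n\|x_i\|]$ into $N$ equal intervals, and pick one quantile index from each non-empty preimage under $H$. The resulting set $\mathcal U_N$ has at most $N$ points and does not depend on the signs. Because $V\ge0$,
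$$
\sup_uV(u)\le\sum_{v\in\mathcal U_N}V(v)+\frac{4R\,\mathbb E_n\|x_i\|}N.\tag{B.4}
$$

*Step 4. (Markov's inequality)* Average (B.4) over the signs using (B.3), and then over the data using $\mathrm E\|x_i\|\le\sqrt p$. Take $N=\lceil e^{n\eta^2}\rceil\le2e^{n\eta^2}$. By (B.2) and $n\eta^2\ge4$,
$$
P(Z>\eta R)\le\frac{\mathrm EZ}{\eta R}
\le\Big(\frac{4p}{n\eta^2}+\frac{8\sqrt p}\eta\Big)e^{-n\eta^2}
\le\big(p+4\sqrt{pn}\big)(p\vee n)^{-4A^2}.
$$
The right side is at most $5(p\vee n)^{1-4A^2}\le(p\vee n)^{-A^2}$. Finally, when $Z\le\eta R$, we have for all $u$ and $\delta$
$$
\mathrm E[g_i]-\mathbb E_n[g_i]\le\eta R+\mathrm E[\pi_i]+\mathbb E_n[\pi_i]\le\Big(4+\max_j\hat\sigma_j^2\Big)\eta R .
$$
Since $\eta=2a_n$, this is the assertion. ∎
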